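# The law of large numbers for $q$-deformed Perelomov–Popov measures from expectations alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Zografos's law of large numbers for $q$-deformed Perelomov–Popov measures. This theorem contains the Bufetov–Gorin law of large numbers for Schur generating functions. The expected moments are read off from one contour integral. Their dependence on $q$ then forces concentration, so the usual second asymptotic computation, for the variance, is not needed.

## 1. The theorem and what is new

For each $N$, let $\lambda=(\lambda_1\ge\dots\ge\lambda_N)\in\mathbb Z^N$ be a random signature. Put $x_i=\lambda_i+N-i$ and $y_i=x_i/N$. For $q\in[-1,1]$, the $q$-deformed Perelomov–Popov measure and its moments are
$$
m^{(q)}=\frac1N\sum_{i=1}^N\Big(\prod_{j\ne i}\frac{x_i-x_j-q}{x_i-x_j}\Big)\delta_{y_i},
\qquad M^{(q)}_k=\int y^k\,m^{(q)}(dy).
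$$
We suppress their dependence on $N$. Write
$$
\mathbf 1=(1,\dots,1),\qquad \Delta(u)=\prod_{i<j}(u_i-u_j),\qquad A_x(u)=\det\big(u_i^{x_j}\big)_{i,j=1}^N .
$$
The Schur function is $\chi_\lambda=A_x/\Delta$, and the Schur generating function is
$$
S_N(u)=\mathbb E\big[\chi_\lambda(u)/\chi_\lambda(\mathbf 1)\big].
$$
As in [Z], we assume that for each $N$ this series converges uniformly in a neighborhood of $\mathbf 1$. We use this only to differentiate it term by term at $\mathbf 1$ (see also §5.3).

**Theorem** (Zografos [Z, Theorem 1]). *Suppose that, as $N\to\infty$,*
$$
\tfrac1N\,\partial_i^k\log S_N(\mathbf 1)\to a_k,\qquad
\tfrac1N\,\partial_{i_1}\cdots\partial_{i_r}\log S_N(\mathbf 1)\to0 \tag{1}
$$
*for all $i,k\ge1$ and all $i_1,\dots,i_r$ that are not all equal. Suppose that $\Psi(w)=\sum_{k\ge1}a_k(w-1)^k/k!$ converges near $w=1$.*

*Then for each $q\in[-1,1]$ there is a deterministic probability measure $\mu^{(q)}$ on $\mathbb R$ with moments*
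$$
\mu_k^{(q)}=\sum_{m=0}^k\binom km\frac1{(m+1)!}\,\frac{d^m}{dw^m}\Big(w^{k-q}\,\Psi'(w)^{k-m}\Big)\Big|_{w=1}, \tag{2}
$$
*and $M_k^{(q)}\to\mu_k^{(q)}$ in probability for every $k$. Moreover,*
$$
\Big(1-q\sum_{k\ge0}\mu_k^{(q)}z^{k+1}\Big)^{1/q}\quad\text{does not depend on }q. \tag{3}
$$
*At $q=0$, the expression in (3) means $\exp\big(-\sum_k\mu_k^{(0)}z^{k+1}\big)$.*

### Previous proofs

The cases $q=0,1$ are due to Bufetov and Gorin [BG1, §5]. They noted in [BG2, Appendix] that convergence of Taylor coefficients, as in (1), is enough. Their proof applies the operator $\mathcal D_k=\Delta^{-1}\sum_i(u_i\partial_i)^k\Delta$ to $S_N$. It expands the result by the Leibniz rule, removes the singularities by symmetrization, and sorts the terms by their order in $N$. Concentration requires a further expansion, in which the operator is applied again. Bufetov and Zografos [BZ] give a detailed version of this method and carry it to the next order.

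For general $q$, Zografos [Z] computes the expected moments by the same expansion with a factor $u_i^{-q}$ inserted. He imports concentration from [BG1].

Huang [H] gave a different proof of the undeformed law, for Young diagrams and general Jack parameter. It computes joint moments using the Nazarov–Sklyanin operators and their spectrum. Products of Dunkl operators play the same role for a continuous analogue in [BCG].

### What is new

The contribution is the proof, which makes two simplifications.

1. **Concentration needs no second computation.** Relation (3) is usually deduced from the law of large numbers. Lemma 1 proves a converse: if the limits of the *expected* moments satisfy (3), then the law of large numbers holds. Its proof compares coefficients of $q^2$ and applies Cauchy–Schwarz. Thus no operator is applied twice, even for the classical case $q=0$. To our knowledge this observation is new.

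2. **The expectation needs no expansion into terms.** We write a Taylor polynomial of $\log S_N$ in power sums. The expected moment then comes from one contour integral, whose limit is an instance of $(1+a/N)^N\to e^a$.

Several ingredients are known, and we prove each where it is used. The product formula (4) goes back to Perelomov and Popov [PP] for $q=1$, and appears for general $q$ in [DG] and [Z]. The factor $u_i^{-q}$ comes from [Z]. At $q=0$ our operator is a Macdonald difference operator, and writing it as a contour integral is the method of Borodin and Corwin [BC]. At $q=0$, formula (9) is an instance of a formula that Ahn [A, §1.4] developed for edge asymptotics. Power-sum coordinates for hypothesis (1) also appear in [H].

## 2. Concentration from expectations

This section does not involve Schur functions. Limits and expectations of power series in $z$ are taken coefficientwise.

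Put $G_q(z)=\sum_{k\ge0}M_k^{(q)}z^{k+1}$. Then
$$
1-qG_q(z)=\prod_{j=1}^N\Big(1-\frac qN\cdot\frac z{1-y_jz}\Big). \tag{4}
$$
Indeed, in the variable $\zeta=1/z$ the product is $\prod_j\frac{\zeta-y_j-q/N}{\zeta-y_j}$, and the left side is its partial fraction expansion.

For $q\neq0$, the coefficient of $z$ in (4) gives $M_0^{(q)}=1$, and for $q=0$ this is obvious. The weights of $m^{(q)}$ are nonnegative because $|x_i-x_j|\ge1\ge|q|$. So $m^{(q)}$ is a probability measure.

**Lemma 1.** *Consider any sequence of random signatures whose coordinates have finite moments. Suppose there is a deterministic series $g(z)=\sum_{k\ge0}c_kz^{k+1}$ such that*
$$
\mathbb E[1-qG_q]\to e^{-qg}\qquad\text{for every }q\in[-1,1].
$$
*Then, in probability, $G_0\to g$, and $G_q\to(1-e^{-qg})/q$ for $q\ne0$.*

**Proof.** Write $M_k=M_k^{(0)}$ and
$$
P_r=\frac1N\sum_j\Big(\frac z{1-y_jz}\Big)^r=\sum_{k\ge0}\binom{k+r-1}{k}M_k\,z^{k+r}.
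$$
Taking logarithms in (4) gives
$$
1-qG_q=\exp\Big(-qG_0-\sum_{r\ge2}\frac{q^rP_r}{rN^{r-1}}\Big)
=1-qG_0+\frac{q^2}2\Big(G_0^2-\frac{P_2}N\Big)+O(q^3). \tag{5}
$$

By (4), the coefficient of $z^n$ in $\mathbb E[1-qG_q]$ is a polynomial in $q$ of degree at most $n$. For polynomials of bounded degree, pointwise convergence on $[-1,1]$ implies convergence of the coefficients. We may therefore compare powers of $q$ in the hypothesis.

The coefficient of $q$ gives $\mathbb EG_0\to g$, that is, $\mathbb EM_k\to c_k$ for all $k$. In particular $\mathbb EP_2/N\to0$. The coefficient of $q^2$ then gives $\mathbb E[G_0^2]\to g^2$. Hence
$$
\mathbb E\big[(G_0-g)^2\big]\to0 .
$$
In terms of the real random variables $X_k=M_k-c_k$, the coefficient of $z^{2k+2}$ reads
$$
\mathbb E[X_k^2]+2\sum_{0\le j<k}\mathbb E[X_jX_{2k-j}]\to0. \tag{6}
$$

Each $X_l$ is bounded in $L^2$ as $N\to\infty$, since $M_l^2\le M_{2l}$ and $\mathbb EM_{2l}$ converges. If $X_j\to0$ in $L^2$ for all $j<k$, the sum in (6) tends to $0$ by Cauchy–Schwarz, and so $X_k\to0$ in $L^2$. By induction, $M_k\to c_k$ in $L^2$ for every $k$.

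Finally, by the first equality in (5), each coefficient of $1-qG_q$ is a fixed polynomial in $1/N$ and finitely many $M_k$. It therefore converges in probability to the corresponding coefficient of $e^{-qg}$. ∎

## 3. The expected moments

Put
$$
V(w)=\frac w{w-1}+w\Psi'(w).
$$
Non-integer powers are taken with the principal branch.

**Lemma 2.** *Under the hypotheses of the theorem, each $M_k^{(q)}$ is integrable, and*
$$
\mathbb EM_k^{(q)}\to\frac1{k+1}\operatorname*{Res}_{w=1}\;w^{-q-1}V(w)^{k+1}. \tag{7}
$$

**Proof.** For $k=0$ both sides equal $1$. Fix $k\ge1$ and $q$, and let $N\ge k$.

*Step 1: an operator that produces the moments.* An antisymmetric function $A$, holomorphic near $\mathbf 1$, is divisible by $\Delta$. Comparing terms of lowest degree shows that $(A/\Delta)(\mathbf 1)$ is the coefficient of $\prod_i(u_i-1)^{N-i}$ in $A$. In particular, for every real vector $x$,
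$$
(A_x/\Delta)(\mathbf 1)=\det\left[\binom{x_j}{N-i}\right]_{i,j=1}^N=\frac{\Delta(x)}{0!\,1!\cdots(N-1)!}. \tag{8}
$$

Let $t=e^{s/N}$. For $f$ symmetric and holomorphic near $\mathbf 1$, define
$$
D_sf(u)=\frac1{N\Delta(u)}\sum_{i=1}^Nu_i^{-q}\,(\Delta f)(u_1,\dots,tu_i,\dots,u_N),
\qquad Lf=\partial_s^k\,D_sf(\mathbf 1)\big|_{s=0}.
$$
The sum is antisymmetric in $u$, so $D_sf(u)$ is holomorphic near $(s,u)=(0,\mathbf 1)$.

Applying $\partial_s^k$ at $s=0$ turns the substitution $u_i\mapsto tu_i$ into $N^{-k}(u_i\partial_i)^k$. This lowers the order of vanishing at $\mathbf 1$ by at most $k$. So $Lf=0$ whenever $f$ vanishes to order $k+1$ at $\mathbf 1$. In other words, *$Lf$ is a linear function of the degree-$k$ Taylor polynomial of $f$ at $\mathbf 1$.*

Let $e_1,\dots,e_N$ be the standard basis vectors. Expanding the determinant gives
$$
\sum_iu_i^{-q}A_x(u_1,\dots,tu_i,\dots,u_N)=\sum_jt^{x_j}A_{x-qe_j}(u).
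$$
By (8), it follows that
$$
\frac{D_s\chi_\lambda(\mathbf 1)}{\chi_\lambda(\mathbf 1)}
=\frac1N\sum_j t^{x_j}\,\frac{\Delta(x-qe_j)}{\Delta(x)}=\int e^{sy}\,m^{(q)}(dy).
$$
Thus $L\chi_\lambda/\chi_\lambda(\mathbf 1)=M_k^{(q)}$, and applying $L$ to $S_N$ term by term gives
$$
\mathbb EM_k^{(q)}=LS_N .
$$
The expectation converges absolutely: for even $k$ its terms are nonnegative, and in general $|M_k^{(q)}|\le1+M_{2k}^{(q)}$.

*Step 2: power sums.* Put $p_r=\sum_i(u_i-1)^r$ and $p=(p_1,\dots,p_k)$. The degree-$k$ Taylor polynomial of $\frac1N\log S_N$ at $\mathbf 1$ is symmetric. So it equals $f_N(p)$ for a polynomial $f_N$ of degree at most $k$ with $f_N(0)=0$. By Step 1,
$$
\mathbb EM_k^{(q)}=L\widetilde S_N,\qquad\text{where }\widetilde S_N=e^{Nf_N(p)}.
$$

The power sums $p_1,\dots,p_k$ remain algebraically independent when we set $u_{k+1}=\dots=u_N=1$. Hence the coefficients of $f_N$ are linear combinations of the Taylor coefficients of order at most $k$ of $\frac1N\log S_N(u_1,\dots,u_k,1,\dots,1)$, with weights independent of $N$.

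By (1), those Taylor coefficients converge to the coefficients of $\sum_{i\le k}\Psi_k(u_i)$, where $\Psi_k$ is the degree-$k$ Taylor polynomial of $\Psi$ at $1$. Therefore
$$
f_N(p)\to\sum_{r=1}^k\frac{a_r}{r!}\,p_r\qquad\text{coefficientwise.}
$$

*Step 3: a contour integral.* Replacing $u_i$ by $tu_i$ changes $p$ to $p+h(u_i)$, where
$$
h_r(w)=(tw-1)^r-(w-1)^r,\qquad r=1,\dots,k.
$$
Let $\oint$ denote $\frac1{2\pi\mathrm i}$ times the integral over the positively oriented circle $|w-1|=\frac12$. For $t\ne1$ and distinct $u_1,\dots,u_N$ inside this circle, the residue theorem gives
$$
\begin{aligned}
D_s\widetilde S_N(u)&=\frac1N\sum_iu_i^{-q}\Big(\prod_{j\ne i}\frac{tu_i-u_j}{u_i-u_j}\Big)e^{Nf_N(p+h(u_i))}\\
&=\frac1{N(t-1)}\oint w^{-q-1}\Big(\prod_{j=1}^N\frac{tw-u_j}{w-u_j}\Big)e^{Nf_N(p+h(w))}\,dw .
\end{aligned}
$$
Now let $u\to\mathbf 1$, so that $p\to0$:
$$
D_s\widetilde S_N(\mathbf 1)=\frac1{N(t-1)}\oint w^{-q-1}\Big(1+\frac{(t-1)w}{w-1}\Big)^Ne^{Nf_N(h(w))}\,dw. \tag{9}
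$$

*Step 4: the limit.* All limits in this step are uniform on $|s|=1$, $|w-1|=\frac12$. We have
$$
N(t-1)\to s,\qquad Nh_r(w)\to s\,rw(w-1)^{r-1}.
$$
The nonlinear monomials of $f_N$ contribute $O(1/N)$ to $Nf_N(h(w))$. So Step 2 gives $Nf_N(h(w))\to sw\Psi_k'(w)$, and (9) yields
$$
D_s\widetilde S_N(\mathbf 1)\to\frac1s\oint w^{-q-1}e^{sV_k(w)}\,dw,
\qquad V_k(w)=\frac w{w-1}+w\Psi_k'(w).
$$
The left side is entire in $s$, because $\widetilde S_N$ is entire. Cauchy's formula on $|s|=1$ therefore gives
$$
\mathbb EM_k^{(q)}=L\widetilde S_N\to\frac1{k+1}\operatorname*{Res}_{w=1}\;w^{-q-1}V_k(w)^{k+1}.
$$
Finally, $V$ and $V_k$ have simple poles at $1$ and differ by $O((w-1)^k)$. So $V^{k+1}-V_k^{k+1}$ is holomorphic at $1$, and we may replace $V_k$ by $V$. ∎

## 4. Proof of the theorem

**The moment formula.** Expand
$$
w^{-q-1}V(w)^{k+1}=w^{k-q}\Big(\frac1{w-1}+\Psi'(w)\Big)^{k+1}
$$
by the binomial theorem. The term containing $(w-1)^{-m-1}$ has residue
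$$
\binom{k+1}{m+1}\frac1{m!}\,\frac{d^m}{dw^m}\Big(w^{k-q}\Psi'(w)^{k-m}\Big)\Big|_{w=1}.
$$
Summing over $m$ and dividing by $k+1$ shows that the limit in (7) is the number $\mu_k^{(q)}$ in (2).

**The relation between different $q$.** The function $1/V$ has a simple zero at $w=1$. So $z=1/V(w)$ has a local inverse $w=e^{g(z)}$, where $g$ is holomorphic near $0$ and $g(0)=0$. The function $g$ does not depend on $q$. Changing variables in the residue (7) gives
$$
(k+1)\,\mu_k^{(q)}=\operatorname*{Res}_{z=0}\;z^{-k-1}g'(z)e^{-qg(z)}.
$$
Thus $\sum_k\mu_k^{(q)}z^{k+1}$ is the antiderivative of $g'e^{-qg}$ that vanishes at $0$:
$$
\sum_{k\ge0}\mu_k^{(q)}z^{k+1}=
\begin{cases}(1-e^{-qg(z)})/q,&q\ne0,\\ g(z),&q=0.\end{cases} \tag{10}
$$
So the expression in (3) equals $e^{-g(z)}$ for every $q$.

**Convergence in probability.** By Lemma 2 at $q=0$, the coordinates of $\lambda$ have finite moments. By Lemma 2 and (10), $\mathbb E[1-qG_q]\to e^{-qg}$ for every $q\in[-1,1]$. Lemma 1 and (10) now give $M_k^{(q)}\to\mu_k^{(q)}$ in probability.

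**The limit measure.** All moments of the probability measures $\mathbb E\,m^{(q)}$ converge. These measures are therefore tight, and every power of $y$ is uniformly integrable with respect to them. Any subsequential weak limit $\mu^{(q)}$ is a probability measure with moments $\mu_k^{(q)}$.

The series (10) converges near $0$, so $|\mu_k^{(q)}|\le C^{k+1}$ for some $C$. Hence $\mu^{(q)}$ has compact support and is determined by its moments. This completes the proof. ∎

## 5. Complements

These remarks are not needed for the theorem. The first two recover further results that have separate proofs in [Z].

### 5.1. The $R$-transform

Let $\omega$ be the value of the Cauchy transform of $\mu^{(q)}$ at the point $1/z$. By (10), $e^{g(z)}=(1-q\omega)^{-1/q}$, read as $e^\omega$ when $q=0$. Also $1/z=V(e^{g(z)})$. So the $R$-transform of $\mu^{(q)}$ is
$$
R(\omega)=V\big((1-q\omega)^{-1/q}\big)-\frac1\omega .
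$$
This is the formula obtained in [Z, §2.3] with a second family of operators.

### 5.2. The $1/N$ correction

Assume, as in [Z, Theorem 2], that for each fixed $d$ the Taylor coefficients of
$$
\log S_N(u_1,\dots,u_d,1,\dots,1)-N\sum_{i\le d}\Psi(u_i)
$$
converge to those of $\sum_{i\le d}\Phi(u_i)$, where $\Phi$ is holomorphic near $1$. Let $\Phi_k$ be its degree-$k$ Taylor polynomial. Put $H(w)=\log(w-1)+\Psi_k(w)+\Phi_k(w)/N$, using any local branch of the logarithm.

Step 2 now determines the coefficients of $f_N$ up to $o(1/N)$. Substituting $w\mapsto t^{-1/2}w$ in (9) gives, for large $N$,
$$
D_s\widetilde S_N(\mathbf 1)=\frac{t^{q/2}}{N(t-1)}\oint w^{-q-1}\exp\Big(N\big[H(t^{1/2}w)-H(t^{-1/2}w)\big]+o(1/N)\Big)\,dw .
$$
The prefactor is $\frac1s+\frac{q-1}{2N}+O(N^{-2})$. The exponent is a central difference, and equals $sV_k+sw\Phi_k'/N+o(1/N)$. Both estimates are uniform on the contours. Concluding as in Step 4,
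$$
\nu_k^{(q)}:=\lim_{N\to\infty}N\big(\mathbb EM_k^{(q)}-\mu_k^{(q)}\big)
=\operatorname*{Res}_{w=1}\;w^{-q-1}\Big(w\Phi'(w)+\frac{q-1}2\Big)V(w)^k .
$$
The binomial theorem turns this residue into the explicit sum in [Z, Theorem 2]. The substitution $w=e^{g(z)}$ gives
$$
e^{qg}\sum_{k\ge0}\nu_k^{(q)}z^{k+1}
=z^2g'\Big(e^g\,\Phi'(e^g)+\frac{q-1}2\Big)
=\sum_{k\ge0}\nu_k^{(0)}z^{k+1}+\frac q2\,z^2g',
$$
which is the remaining assertion of that theorem.

### 5.3. The regularity assumption

It is enough that $S_N$ be smooth near $\mathbf 1$ on the torus $|u_1|=\dots=|u_N|=1$. Schur functions have nonnegative coefficients, so $\chi_\lambda(e^{\mathrm i\theta})/\chi_\lambda(\mathbf 1)$ is the characteristic function of a probability measure on $\mathbb Z^N$. Then $S_N(e^{\mathrm i\theta})$ is the characteristic function of the mixture of these measures. Smoothness at $\theta=0$ implies that the mixture has all moments, and Fubini's theorem justifies term-by-term differentiation. The proof uses $S_N$ only through its Taylor polynomials, so it is unchanged.
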